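# Normal subgroups of mapping class groups and the classification problem of Tarski

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the first-order classification problem for normal subgroups of mapping class groups of closed surfaces that act nontrivially within less than half of the surface. Up to mirror image, such a subgroup is determined by its universal theory among all normal subgroups in all genera. The bound of one half is sharp. We also show that these groups are prime and homogeneous, and that in large genus their ∀∃-theories distinguish them from all other subgroups, normal or not. The results apply to the Torelli group, the Johnson filtration, the congruence subgroups, and every normal subgroup containing a product of three non-abelian free groups.

## 1. Introduction

Let $S_g$ be the closed oriented surface of genus $g\ge2$. We write $\mathrm{Mod}(S_g)$ for its mapping class group, and $\mathrm{Mod}^\pm(S_g)$ for the extended group, in which orientation may be reversed.

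**First-order theories.** Two groups are *elementarily equivalent* if they satisfy the same first-order sentences. They are *universally equivalent* if they satisfy the same universal sentences, that is, if every finite piece of the multiplication table of either group occurs in the other. Tarski's classification problem for a family of groups asks which of its members are elementarily equivalent. For non-abelian free groups the answer is that all of them are [KM, Se].

**Normal subgroups.** We treat this problem for normal subgroups of mapping class groups and find the opposite behavior. Apart from a symmetry coming from orientation, and under a sharp condition on supports, no two of them are even universally equivalent.

**Subsurfaces.** The proof passes through a theorem about subsurfaces. It says that a size-respecting order embedding of three consecutive levels of the poset of subsurfaces comes from a homeomorphism, even when the target is an ultrapower.

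### 1.1. Results on normal subgroups

**Narrow subgroups.** A *region* is a compact connected subsurface $R\subset S_g$ with essential boundary. Its *size* is $|R|=-\chi(R)$, and $R^c$ denotes the closure of its complement. We call $R$ *nonseparating* if $R$ and $R^c$ are both nonempty and connected and neither is an annulus.

Let $N$ be normal in $\mathrm{Mod}(S_g)$. A region $R$ is *$N$-active* if some element of $N$ is supported in $R$ and has infinite order in the mapping class group of the interior of $R$. Let $r(N)$ be the least size of a nonseparating $N$-active region, or $\infty$ if there is none. We call $N$ *narrow* if
$$r(N)<g-1=\tfrac12|S_g|.$$
The *mirror image* $\overline N$ is the conjugate of $N$ by any orientation-reversing class.

**Statements of the main theorems.** In the first theorem nothing is assumed about $N'$ beyond normality.

**Theorem 1.1.** *Let $N$ be a narrow normal subgroup of $\mathrm{Mod}(S_g)$ and let $N'$ be a normal subgroup of $\mathrm{Mod}(S_h)$. If $N$ and $N'$ are universally equivalent, then $h=g$ and $N'\in\{N,\overline N\}$.*

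A group is *prime* if it embeds elementarily in every group elementarily equivalent to it. A countable group is *homogeneous* if finite tuples satisfying the same formulas lie in the same automorphism orbit.

**Theorem 1.2.** *Let $N$ be a narrow normal subgroup of $\mathrm{Mod}(S_g)$. The $\mathrm{Aut}(N)$-orbit of each finite tuple is defined by an existential formula without parameters. In particular, $N$ is prime and homogeneous.*

For smaller supports we can compare $N$ with arbitrary subgroups. We do not claim that the bound in the next theorem is optimal.

**Theorem 1.3.** *Let $N$ be normal in $\mathrm{Mod}(S_g)$. Suppose that a region of genus $k$ with one boundary component is $N$-active and that $g\ge10k-7$. Let $H$ be any subgroup of $\mathrm{Mod}(S_h)$ with $h\le g$. If $H$ and $N$ satisfy the same ∀∃-sentences, then $h=g$ and $H\in\{N,\overline N\}$. If $N$ is finitely generated, universal equivalence suffices.*

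**Sharpness.** Let $g\ge4$ be even, and take a partial pseudo-Anosov class supported on a region of genus $g/2$ with one boundary component. Clay, Mangahas, and Margalit proved that a suitable power has normal closure isomorphic to a free product of infinitely many copies of $F_\infty\times F_\infty$ [CMM]. The isomorphism type is independent of $g$. So Theorem 1.1 fails when $r(N)=g-1$.

**Prior results.** Kabiraj, Prathamesh, and Vyas used torsion to show that $\mathrm{Mod}(S_g)$ and $\mathrm{Mod}(S_h)$ are elementarily equivalent only when $g=h$ [KPV]. For Artin groups see also [CPP]. We know of no earlier first-order classification of proper normal subgroups of $\mathrm{Mod}(S_g)$. Free groups are homogeneous [PS], but the non-abelian ones are not prime.

Brendle and Margalit computed the automorphism group of a normal subgroup having an element supported non-peripherally in genus less than $g/3$ [BM]. Using an observation of Chen, they deduced that such a subgroup is determined by its isomorphism type. Their subgroups are narrow, so Theorem 1.1 replaces isomorphism by universal equivalence and one third by one half. In Section 5 we use two of their techniques: taking commutators to isolate a component of a support, and working with supports of non-abelian subgroups. We do not use their theorems.

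There is an obstacle to making the usual rigidity proofs first-order. They reconstruct the curve graph, and Disarlo, Koberda, and de la Nuez González showed that the curve graph is not interpretable in the graph of separating curves [DKN]. We construct curves by a compactness argument instead.

**Applications and examples.** Normal subgroups of finite index have $r=1$, as do the subgroups generated by the $m$th powers of all Dehn twists. These are narrow for $g\ge3$.

Every term of the Johnson filtration has $r\le2$. Indeed, high powers of two separating twists in a two-holed torus generate a non-abelian free group, and each term contains a term of its lower central series (cf. [Fa, Theorem 5.10]). So these groups are narrow for $g\ge4$.

In these ranges, any two distinct groups among those just listed have different universal theories. Also, the Torelli group is finitely generated [Jo]. By Theorem 1.3, for $g\ge13$ it is the only subgroup of $\mathrm{Mod}(S_g)$ with its universal theory.

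Finally, there is a purely algebraic criterion.

**Corollary 1.4.** *The conclusions of Theorems 1.1 and 1.2 hold for every normal subgroup of $\mathrm{Mod}(S_g)$ that contains $F_2\times F_2\times F_2$.*

By the examples of [CMM], two factors are not enough for Theorem 1.1.

### 1.2. Results on bands of regions

**Bands.** Fix $p$ and $n$ so that $S_g$ has nonseparating regions with $n$ boundary components of genus $p$ and of genus $p+1$. (This forces $g\ge3$.) Call these regions *lower* and *upper*, respectively. The *band* $\mathcal B$ is the set of isotopy classes of nonseparating regions $R$ such that $M\subset R\subset B$ for some lower $M$ and some upper $B$.

**Tight maps.** Fix a hyperbolic metric on $S_h$. A *geodesic subsurface* is the closure $U$ of a union of components of the complement of a geodesic multicurve. Its size $|U|$ is its area divided by $2\pi$. Let $\mathcal S$ be the set of geodesic subsurfaces, and let ${}^*\mathcal S$ be its ultrapower (Section 2.2). A map $\Psi:\mathcal B\to{}^*\mathcal S$ is *tight* if

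1. $\Psi(R)\subset\Psi(R')$ if and only if $R\subset R'$, and
2. $|\Psi(R')|=|\Psi(R)|+1$ whenever $R\subset R'$ and $|R'|=|R|+1$.

**Theorem 1.5.** *Let $\Psi:\mathcal B\to{}^*\mathcal S$ be tight, and assume $h\le g$. Then $h=g$, and there is an $f\in{}^*\mathrm{Mod}^\pm(S_g)$ such that $\Psi(M)=f(M)$ for every lower region $M$.*

This is a relative of the theorems on finite rigid sets in curve complexes [AL] and on edge-preserving maps of curve graphs [HH].

### 1.3. Plan of the paper

**Curves.** Section 2 collects tools. In Section 3 we apply powers of a Dehn twist $T_c$ to the regions of a band, and show that their images under a tight map all vary along a common curve $y(c)$.

**Homeomorphisms.** In Section 4 we show that $c\mapsto y(c)$ is induced by a homeomorphism, which proves Theorem 1.5.

**Normal subgroups.** In Section 5 we turn an embedding of $N$ in an ultrapower into a map on regions, and we prove that this map is tight by counting the lengths of chains of subsurfaces.

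## 2. Subsurfaces and ultrapowers

Curves are essential and simple, and $i(\cdot,\cdot)$ is geometric intersection number. In $S_h$ curves are realized as geodesics, and two curves *cross* if they meet transversely. Note that $U\subsetneq U'$ implies $|U|<|U'|$ for geodesic subsurfaces. We use the change of coordinates principle [FM, §1.3] freely.

### 2.1. Spans and projections

**Spans.** Let $\Gamma$ be a finite set of curves in $S_h$. Each component of $\bigcup\Gamma$ that is not a single curve fills a connected open subsurface with geodesic frontier. Let $F(\Gamma)$ be the union of these open subsurfaces. Let $\sigma(\Gamma)$ be the multicurve consisting of the frontier of $F(\Gamma)$ and those members of $\Gamma$ that cross no other member. We use the following standard properties.

- A curve crossing no member of $\Gamma$ misses $F(\Gamma)$ and does not cross $\sigma(\Gamma)$.
- A geodesic subsurface containing every member of $\Gamma$ contains $F(\Gamma)$ in its interior.
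- $F(\Gamma)$ increases with $\Gamma$. Strictly increasing chains have length bounded in terms of $h$, since each step raises the area or removes a frontier curve.

**Lemma 2.1.** *Let $U\subset U^+$ be geodesic subsurfaces with $|U^+|=|U|+1$, and let $y\subset U^+$ be a curve crossing $\partial U$. Then every geodesic subsurface containing $U$ and $y$ contains $U^+$. Also, every curve crossing $\partial U^+$ crosses $y$ or $\partial U$.*

*Proof.* Let $\Gamma$ consist of $y$ and the components of $\partial U$. The set $U\cup\overline{F(\Gamma)}$ is a geodesic subsurface with boundary in $\sigma(\Gamma)$. It is strictly larger than $U$, and it lies in every geodesic subsurface containing $U$ and $y$. Comparing sizes, it equals $U^+$. ∎

**Projections.** Let $Y$ be a connected essential subsurface other than a pair of pants. A *curve of $Y$* is the core if $Y$ is an annulus, and is any non-peripheral curve in $Y$ otherwise. A multicurve *cuts* $Y$ if it crosses a curve of $Y$. Given finitely many multicurves that cut $Y$, some curve of $Y$ crosses all of them.

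For multicurves $x,x'$ cutting $Y$, let $d_Y(x,x')$ be the diameter of the union of their subsurface projections [MM].

**Fact 2.2.**

1. *There is a constant $C$ such that $d_Y(x,x')\le C$ whenever $x$ and $x'$ cut $Y$ and do not cross* [MM, §2].
2. *For each $L$ there is a $K$ such that every set of more than $K$ curves in $S_h$ contains two curves $x,x'$ with $d_Y(x,x')>L$ for some $Y$* (Watanabe [Wa]).

### 2.2. Ultrapowers

Fix a nonprincipal ultrafilter on $\mathbb N$. The ultrapower ${}^*X$ of a set $X$ consists of the sequences in $X$ modulo equality almost everywhere. Relations and operations are defined coordinatewise, and $X\subset{}^*X$ diagonally. Sizes of subsurfaces are bounded, so they remain ordinary integers. We need three standard facts [Ho].

- Statements involving a bounded number of objects, such as Lemma 2.1 and Fact 2.2, transfer to ultrapowers (Łoś's theorem).
- Countably many coordinatewise conditions have a common solution as soon as every finite set of them does (saturation).
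- A countable group embeds in ${}^*H$ if and only if it satisfies every universal sentence true in the group $H$.

In Sections 3 and 4, curves, subsurfaces, and mapping classes of the target $S_h$ are understood to lie in the ultrapowers.

### 2.3. Three facts about surfaces

**Lemma 2.3.** *Let $X$ be a compact connected oriented surface of positive genus, and let $\delta$ be a nonseparating arc. There is a closed curve $u$ crossing $\delta$ once such that removing a neighborhood of $\delta\cup u$ leaves a connected surface $X'$ of genus one less. What remains of each component of $\partial X$ lies in a single component of $\partial X'$, and this gives a bijection of boundary components.*

*Proof.* Cut along $\delta$ and join the two copies of its midpoint by a nonseparating arc. If the two copies lie on different boundary components, any arc will do. Otherwise the cut surface still has positive genus, so such an arc exists. In both cases the second cut reverses the splitting or merging of boundary components caused by the first. ∎

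The next lemma is a standard consequence of the usual generating sets.

**Lemma 2.4.** *Let $X$ be a compact oriented surface of genus at least 2, obtained from a connected surface $X'$ by attaching a 1-handle. Let $d$ be a curve that runs once over the handle and meets $X'$ in a nonseparating arc. Then $T_d$ and the classes supported in $X'$ generate $\mathrm{Mod}(X)$.*

*Proof.* Let $K$ be the subgroup they generate.

Suppose first that both feet lie on one component of $\partial X'$. Let $e$ be a component of $\partial X$ running along the handle. Closing up $d\cap X'$ along $e$ gives a nonseparating curve $d'\subset X'$, and $d,d',e$ bound a pair of pants.

Capping $e$ with a disk gives a surjection $\mathrm{Mod}(X)\to\mathrm{Mod}(X')$, split by inclusion, whose kernel modulo $T_e$ is $\pi_1(X')$ [FM, §4.2]. The element $T_dT_{d'}^{-1}$ corresponds to a nonseparating simple loop based on $\partial X'$. The $\mathrm{Mod}(X')$-translates of this loop generate $\pi_1(X')$. Thus $K$ and the central element $T_e$ generate $\mathrm{Mod}(X)$, and so $K$ is normal. Since $K$ contains a nonseparating twist, it is all of $\mathrm{Mod}(X)$ [FM, §4.4].

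Now suppose that the feet lie on different components. Choose $X_0'\subset X'$ of the same genus as $X'$, containing $d\cap X'$ and having two boundary components, one for each foot. We do this so that $X'$ arises from $X_0'$ by attaching 1-handles.

The union $X_0$ of $X_0'$ with the original handle has one boundary component. We may choose the Humphries generators of $\mathrm{Mod}(X_0)$ so that $d$ is the last curve of the chain and all other curves lie in $X_0'$. So $K$ contains $\mathrm{Mod}(X_0)$. Each remaining handle increases the number of boundary components, and is traversed once by a curve of $X'$ meeting $X_0'$ in a nonseparating arc. The first case applies to these handles one at a time. ∎

**Fact 2.5.** *For $g\ge3$, every $\mathrm{Mod}(S_g)$-orbit of nonseparating regions contains a finite set whose members have trivial common stabilizer in $\mathrm{Mod}^\pm(S_g)$.*

Indeed, finitely many regions whose boundaries fill $S_g$ have finite common stabilizer. A class fixing the whole orbit fixes a dense set of projective measured foliations, and so is trivial.

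## 3. From tight maps to curves

The goal of this section is Proposition 3.3, which attaches a curve of $S_h$ to each nonseparating curve of $S_g$.

For Theorem 1.3 we also need a local version. So let $\Sigma$ be either $S_g$ or, if $n=1$, a region of genus $p+2$ with one boundary component. Let $\mathcal B(\Sigma)$ consist of the members of $\mathcal B$ contained in upper regions in $\Sigma$. Throughout this section $\Psi$ is a tight map on $\mathcal B(\Sigma)$, and all source curves and regions lie in $\Sigma$.

### 3.1. The graph of regions crossing a curve

Fix a nonseparating curve $c$. The vertices of the graph $\mathcal X(c)$ are the lower and upper regions $V$ such that

- $c$ meets $\partial V$ in exactly two points, which lie on different components if $n\ge2$, and
- the arcs $c\cap V$ and $c\cap V^c$ are nonseparating in $V$ and $V^c$, respectively.

A lower vertex $M$ and an upper vertex $B$ are adjacent if $M\subset B$. The twist $T_c$ acts on $\mathcal X(c)$.

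For a lower vertex $M$, let $M^+$ be the union of $M$ with a neighborhood of $c$. For an upper vertex $B$, let $B^-$ be the result of cutting $B$ along $c$. Both $M^+$ and $B^-$ are invariant under $T_c$, and both lie in $\mathcal B(\Sigma)$ by Lemma 2.3.

These regions have the same topological type: genus $p$ with two boundary components if $n=1$, and genus $p+1$ with $n-1$ boundary components if $n\ge2$. We call nonseparating regions of this type *middle*. A middle region and its complement in $\Sigma$ both have positive genus.

**Lemma 3.1.** *The graph $\mathcal X(c)$ is connected.*

*Proof.* We use the method of Putman [Pu]. Let $X$ be $\Sigma$ cut along $c$. The group $\mathrm{Mod}(X)$ is transitive on lower vertices and on upper vertices. Fix an upper vertex $B$, and let $K\le\mathrm{Mod}(X)$ be the stabilizer of its component. We show that $B$ has a neighbor and that $K=\mathrm{Mod}(X)$.

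Certainly $K$ contains the classes supported in $B^-$. The rest of $X$ is connected, meets every component of $\partial B^-$, and has some free boundary. So $X$ is obtained from $B^-$ by attaching 1-handles whose cores lie outside $B$.

Either $B^-$ has genus at least 2, or it has genus 1 and at least two boundary components. In the second case we attach first a handle joining different components. Then the surface has genus at least 2 after each attachment.

For each handle, close up its core by a nonseparating arc $\delta\subset B^-$ to get a curve $d$. Apply Lemma 2.3 to $\delta\subset B^-$, and let $M$ be the result of removing a neighborhood of $\delta\cup u$ from $B$. By that lemma, $M$ is a lower vertex. It is adjacent to $B$ and disjoint from $d$, so $T_d\in K$. Repeated use of Lemma 2.4 gives $K=\mathrm{Mod}(X)$. ∎

### 3.2. The curve associated to a twist

Tightness lets us pass a crossing from one region to another.

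**Lemma 3.2.** *Let $y$ be a curve in $S_h$ and let $R\in\mathcal B(\Sigma)$. Then $y$ crosses $\partial\Psi(R)$ in each of the following situations.*

1. *$M\subset R$ is a lower vertex, $y$ lies in $\Psi(M^+)$ and crosses $\partial\Psi(M)$, and $c$ cannot be isotoped into $R$.*
2. *$B\supset R$ is an upper vertex, $y$ lies in $\Psi(B^-)^c$ and crosses $\partial\Psi(B)$, and $c$ cannot be isotoped off $R$.*

*Proof.* In (1), the curve $y$ meets the interior of $\Psi(R)$. If it does not cross $\partial\Psi(R)$, it lies in $\Psi(R)$. Then Lemma 2.1 gives $\Psi(M^+)\subset\Psi(R)$, so $c\subset M^+\subset R$, a contradiction.

In (2), the same argument applied to $\Psi(B)^c\subset\Psi(B^-)^c$ would give $R\subset B^-$. This is impossible, since $B^-$ misses $c$. ∎

**Proposition 3.3.** *For each nonseparating curve $c\subset\Sigma$ there is a curve $y(c)$ in $S_h$ with the following properties.*

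1. *It crosses $\partial\Psi(V)$ for every vertex $V$ of $\mathcal X(c)$.*
2. *It lies in the interior of $\Psi(R)$ whenever $R$ is middle or upper and $c$ is a nonseparating curve in $R$.*
3. *It misses $\Psi(R)$ whenever $R$ is lower or middle and $c$ is a nonseparating curve in $R^c$.*

*Proof.* For a vertex $V$, let $\Gamma_V$ be the set of all components of the multicurves $\partial\Psi(T_c^mV)$ with $m\in\mathbb Z$. This set is infinite, because the regions $T_c^mV$ are distinct and $\Psi$ is injective. Among the sets $F(\Gamma)$ with $\Gamma\subset\Gamma_V$ finite there is a largest, which we call $F_V$. Since $M^+$ and $B^-$ are $T_c$-invariant, for all lower vertices $M$ and upper vertices $B$ we have
$$F_M\subset\operatorname{int}\Psi(M^+),\qquad F_B\cap\Psi(B^-)=\emptyset.\tag{3.1}$$

*Claim: some curve lies in $F_V$ for every vertex $V$.*

By saturation and Lemma 3.1, it suffices to treat the vertices of a finite connected subgraph, say with $e$ edges. Let $V_0$ be one of its vertices. By Fact 2.2(2) there are integers $a,b$ and a subsurface $Y$ such that, writing
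$$x_V=\partial\Psi(T_c^aV),\qquad x'_V=\partial\Psi(T_c^bV),$$
both $x_{V_0}$ and $x'_{V_0}$ cut $Y$ and $d_Y(x_{V_0},x'_{V_0})>2C(e+1)$.

Suppose that for some vertex $V$ both $x_V$ and $x'_V$ cut $Y$, with $d_Y(x_V,x'_V)>2C$. The multicurve $\sigma(x_V\cup x_V')$ crosses neither of them, so it does not cut $Y$, by Fact 2.2(1). Hence
$$\text{every curve of $Y$ that crosses $x_V$ lies in }F(x_V\cup x'_V)\subset F_V.\tag{3.2}$$

Choose a curve $y$ of $Y$ crossing both $x_V$ and $x'_V$, and let $W$ be adjacent to $V$. By (3.1) and (3.2), Lemma 3.2 applies to $y$ and the pair $T_c^aV,T_c^aW$, and likewise with exponent $b$. So $y$ crosses $x_W$ and $x'_W$, which therefore cut $Y$. Nested geodesic subsurfaces have non-crossing boundaries, so
$$d_Y(x_W,x'_W)\ge d_Y(x_V,x'_V)-2C.$$

By induction along paths, (3.2) holds at every vertex of the subgraph. A curve of $Y$ crossing all the $x_V$ lies in all the $F_V$. This proves the claim.

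Let $y(c)$ be a curve as in the claim. Since it lies in $F_V$, it crosses a member of $\Gamma_V$. Thus (1) holds for at least one vertex. By (3.1) and Lemmas 3.1 and 3.2, it holds for all vertices.

By change of coordinates, every middle region in (2) has the form $M^+$, and every upper region in (2) contains such an $M^+$. Similarly, every region in (3) lies in some $B^-$. So (2) and (3) follow from (3.1). ∎

Fix a choice of $y(c)$ for each $c$. We call two curves *independent* if they are disjoint and their union is nonseparating.

**Lemma 3.4.** *If $c$ and $c'$ are independent, then $y(c)$ and $y(c')$ are distinct and disjoint.*

*Proof.* By change of coordinates there is a middle region $R$ with $c$ nonseparating in $R$ and $c'$ nonseparating in $R^c$. Apply parts (2) and (3) of Proposition 3.3. ∎

## 4. From curves to homeomorphisms

In this section we prove Theorem 1.5, so $\Sigma=S_g$. As in the work of Ivanov [Iv2] and Schmutz Schaller [SS], the main point is to recognize pairs of curves that intersect once.

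**Lemma 4.1.** *If $i(c,c')=1$, then $y(c)$ crosses $y(c')$.*

*Proof.* All such pairs are equivalent under homeomorphisms, so it suffices to treat one. Start with $c'$ and an upper vertex $B$ of $\mathcal X(c')$. Apply Lemma 2.3 to $\delta=c'\cap B$, obtaining a curve $u$ and a lower region $M\subset B$. Then $c'$ is a nonseparating curve in $M^c$.

Take a short arc through the point $\delta\cap u$ that joins two opposite corners of $M$. If $n\ge2$, its ends lie on different components of $\partial M$. Close it up by a nonseparating arc in $M$ to obtain a curve $c$. Then $i(c,c')=1$, the region $M$ is a lower vertex of $\mathcal X(c)$, and the associated region $M^+$ lies in $B$.

By Lemma 3.2(2), applied to $c'$ with $R=M^+$, the curve $y(c')$ crosses $\partial\Psi(M^+)$. It misses $\Psi(M)$ by Proposition 3.3(3). On the other hand, $y(c)$ lies in $\Psi(M^+)$ and crosses $\partial\Psi(M)$. By Lemma 2.1, $y(c')$ crosses $y(c)$. ∎

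**Lemma 4.2.** *Let $Z\subset S_g$ be a one-holed torus. Let $\Gamma$ be the $y$-image of two or three curves in $Z$ that pairwise intersect once. Then $F(\Gamma)$ is an open one-holed torus.*

*Proof.* By Lemma 4.1, $F(\Gamma)$ is nonempty and connected. Choose a lower region $M$ disjoint from $Z$, and join $M$ to $Z$ by a strip to form an upper region $B$. Since $B^c$ is not an annulus, some mapping class supported outside $M\cup Z$ carries $B$ to a different upper region $B'$.

By Proposition 3.3, the set $F(\Gamma)$ lies in both $\Psi(B)$ and $\Psi(B')$ and misses $\Psi(M)$. Each of $\Psi(B)$ and $\Psi(B')$ has size $|\Psi(M)|+2$. If $F(\Gamma)$ had size 2, both would equal $\Psi(M)\cup\overline{F(\Gamma)}$, contrary to injectivity. So $F(\Gamma)$ has size 1. It contains crossing curves, so it is a one-holed torus. ∎

**Lemma 4.3.** *If $i(a,b)=1$, then $i(y(a),y(b))=1$.*

*Proof.* Choose $a'$ independent of $a$ with $i(a',b)=1$. Put $x=y(a)$, $x'=y(a')$, and $z=y(b)$. The one-holed tori $Z=F(\{x,z\})$ and $Z'=F(\{x',z\})$ are different, since $x$ and $x'$ are distinct and disjoint.

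The curve $x'$ crosses $z$ and does not lie in $Z$, so it contains an essential arc of $Z$ disjoint from $x$. This arc crosses $z$ exactly $i(x,z)$ times, always in the same direction. If $i(x,z)\ge2$, let $\beta$ be a subarc between consecutive crossings. A neighborhood of $z\cup\beta$ is then a one-holed torus contained in both $Z$ and $Z'$. This forces $Z=Z'$, a contradiction. ∎

**Lemma 4.4.** *There is an $\epsilon\in\{\pm1\}$ such that*
$$y(T_a^{\pm1}b)=T_{y(a)}^{\pm\epsilon}\,y(b)$$
*whenever the nonseparating curves $a$ and $b$ are equal, are independent, or intersect once.*

*Proof.* The first two cases are clear from Lemma 3.4. Suppose $i(a,b)=1$. By Lemmas 4.2 and 4.3, the curves $y(a)$, $y(b)$, $y(T_ab)$ lie in a one-holed torus and pairwise intersect once. So
$$y(T_ab)=T_{y(a)}^{\epsilon(a,b)}y(b)$$
for a unique sign $\epsilon(a,b)$.

Consider the graph whose vertices are the curves meeting $a$ once and whose edges join independent curves. If $b$ and $b'$ are adjacent, then $y(T_ab)$ and $y(T_ab')$ are disjoint. But
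$$i\big(T_{y(a)}y(b),\,T_{y(a)}^{-1}y(b')\big)=2$$
by [FM, Proposition 3.4]. Hence $\epsilon(a,b)=\epsilon(a,b')$.

This graph is connected. To see this, let $X$ be $S_g$ cut along $a$, so that $\mathrm{Mod}(X)$ is transitive on vertices. Extend $a,b$ to a chain $a,b,d,e$. A boundary component of a neighborhood of $b\cup d\cup e$ is a neighbor of $b$ fixed by $T_d$. So the stabilizer of the component of $b$ contains $T_d$ and all classes supported off $a\cup b$. By Lemma 2.4 it is all of $\mathrm{Mod}(X)$.

Thus $\epsilon(a,b)=\epsilon(a)$ depends only on $a$. Replacing $b$ by $T_a^{-1}b$ gives the formula for $T_a^{-1}$. The identity $T_ab=T_b^{-1}a$ now shows that $\epsilon(a)=\epsilon(b)$ whenever $i(a,b)=1$. Any two nonseparating curves are joined by a sequence of curves in which consecutive terms intersect once [FM, §4.1]. So $\epsilon$ is constant. ∎

**Finishing the proof.** It remains to match $y$ with a homeomorphism on a generating set of curves.

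*Proof of Theorem 1.5.* Let $c_1,\dots,c_{2g}$ be a chain, and let $c_0$ be a boundary component of a neighborhood of $c_1\cup c_2\cup c_3$. The twists about the curves of $\mathcal H=\{c_0,\dots,c_{2g}\}$ generate $\mathrm{Mod}(S_g)$ [FM, §4.4]. Any two of these curves are independent or intersect once.

By Lemmas 3.4 and 4.3, the curves $y(c_1),\dots,y(c_{2g})$ form a chain in $S_h$. Hence $h=g$, and some $f\in{}^*\mathrm{Mod}^\pm(S_g)$ satisfies $f(c_i)=y(c_i)$ for $i\ge1$. There is an orientation-reversing class preserving each curve of the chain, so we may assume that $fT_cf^{-1}=T_{f(c)}^\epsilon$ for all $c$.

The complement of the chain is a disk. Therefore exactly two curves meet $c_4$ once and miss the rest of the chain. The hyperelliptic involution associated to the chain exchanges them. So we may also assume that $f(c_0)=y(c_0)$.

Suppose that $y=f$ on $w\mathcal H$ for some $w\in\mathrm{Mod}(S_g)$. For $a,b\in\mathcal H$, Lemma 4.4 gives
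$$y(wT_a^{\pm1}b)=y(T_{wa}^{\pm1}wb)=T_{fwa}^{\pm\epsilon}fwb=fwT_a^{\pm1}b.$$
By induction on word length, $y=f$ on all nonseparating curves.

Finally, let $M$ be a lower region, and let $B$ be an upper region obtained by adding a handle to $M$. Both $B$ and $M^c$ have positive genus, so each is filled by finitely many of its nonseparating curves. Proposition 3.3 gives $f(B)\subset\Psi(B)$ and $\Psi(M)\subset f(M)$. Since $|\Psi(B)|-|\Psi(M)|=2=|B|-|M|$, both inclusions are equalities. ∎

## 5. Normal subgroups

We now prove the theorems of Section 1.1. In each case we associate a map on regions to an embedding of groups, prove that it is tight, and apply Theorem 1.5.

### 5.1. Supports of subgroups

Let $G$ be the level 3 congruence subgroup of $\mathrm{Mod}(S_h)$. We use the following results of Ivanov [Iv1, Chapters 1, 5, and 7].

- An element of $G$ that preserves a multicurve preserves each of its curves and complementary components. Its restriction to such a component is trivial or of infinite order.
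- Each $H\le G$ has a canonical invariant multicurve such that the restriction of $H$ to each complementary component is trivial, is generated by one pseudo-Anosov class, or contains two independent pseudo-Anosov classes.
- An infinite irreducible subgroup of a mapping class group contains a pseudo-Anosov class, and its infinite normal subgroups are irreducible.

Call the components of the third kind *free*. Let $\alpha(H)$ be the closure of their union, a geodesic subsurface.

**Lemma 5.1.** *Let $H_1,H_2,H\le G$.*

1. *If $H_1\le H_2$, then $\alpha(H_1)\subset\alpha(H_2)$.*
2. *If $H_1$ and $H_2$ commute, then $\alpha(H_1)$ and $\alpha(H_2)$ have disjoint interiors.*
3. *The second derived subgroup $H''$ is supported in $\alpha(H)$.*

*Proof.* Let $X$ be a free component for $H_1$. In (1), the canonical multicurve of $H_2$ is fixed by $H_1$ and so misses $X$. The component for $H_2$ containing $X$ has non-abelian restriction, so it is free.

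In (2), the group $H_2$ preserves $X$ and centralizes two independent pseudo-Anosov classes there. So it fixes all curves in $\overline X$. None of its free components can then meet $X$.

For (3), each element of $[H,H]$ is the product of a class supported in the free components and a multitwist about the canonical multicurve. These multitwists commute with all the factors, so they cancel in commutators. ∎

### 5.2. Active regions

Let $N$ be normal in $\mathrm{Mod}(S_g)$. An *$N$-domain* is a component of the complement of a multicurve on which some level 3 element of $N$ restricts to a pseudo-Anosov class. A region containing an $N$-active region is again $N$-active. The first part of the next lemma is the commutator trick of [BM].

**Lemma 5.2.**

1. *Every region containing an $N$-domain is $N$-active.*
2. *Let $R$ be $N$-active, let $N^0\le N$ have finite index, and let $N^0_R$ consist of the elements of $N^0$ supported in $R$. Then $(N_R^0)''$ contains an element that is pseudo-Anosov on $R$.*

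*Proof.* Let $x\in N$ be pseudo-Anosov on $X$, and let $a$ be a curve of $X$. The commutator $[x,T_a]=T_{x(a)}T_a^{-1}$ lies in $N$ and is supported in $X$. It has infinite order there, since $x(a)\ne a$. This proves (1).

For (2), the elements of $N$ supported in $R$ give an infinite normal subgroup of the pure mapping class group of the interior of $R$. Such a subgroup contains two independent pseudo-Anosov classes. The image of $N^0_R$ has finite index in it, so it is irreducible and contains a non-abelian free group. Its second derived subgroup is infinite and normal, and therefore contains a pseudo-Anosov class. ∎

Now let $\varphi:N\to{}^*\mathrm{Mod}(S_h)$ be an injective homomorphism. The subgroup $N^0=\varphi^{-1}({}^*G)$ is normal and has finite index in $N$.

Let $R$ be $N$-active. For each finite $E\subset N_R^0$, form $\alpha(\langle\varphi(E)\rangle)\in{}^*\mathcal S$ coordinatewise. These subsurfaces increase with $E$ and have bounded size, so there is a largest one. We denote it by $\Phi(R)$.

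The map $\Phi$ preserves inclusions, and $\Phi(xR)=\varphi(x)\Phi(R)$ for $x\in N$. By Lemma 5.1(3), the group $\varphi((N_R^0)'')$ is supported in $\Phi(R)$. In particular $\Phi(R)$ is nonempty.

Call a nonseparating region $R$ *visible* if both $R$ and $R^c$ are $N$-active.

**Lemma 5.3.** *For visible regions $R$ and $Q$, the following are equivalent:*

1. *$R\subset Q$;*
2. *$\Phi(R)\subset\Phi(Q)$;*
3. *$\Phi(R)$ and $\Phi(Q^c)$ have disjoint interiors.*

*Proof.* Clearly (1) implies (2). Since $N_Q^0$ commutes with $N_{Q^c}^0$, Lemma 5.1(2) shows that (2) implies (3).

Assume (3). Choose $x\in(N_R^0)''$ and $x'\in(N_{Q^c}^0)''$ as in Lemma 5.2(2). Then $\varphi(x)$ and $\varphi(x')$ commute, so $x$ and $x'$ commute. Hence $x$ preserves $\partial Q$, which therefore does not cut $R$. So $R\subset Q$ or $R\subset Q^c$. The second case contradicts (3), because $\Phi(R)$ is nonempty. ∎

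### 5.3. Chains of subsurfaces

Let $N'$ be normal in $\mathrm{Mod}(S_h)$. A geodesic subsurface $U\ne\emptyset,S_h$ is *balanced* if every component of $U$ and of $U^c$ contains an $N'$-domain.

**Lemma 5.4.** *If $U_0\subsetneq\dots\subsetneq U_L$ are balanced, then $L\le2h-2-2r(N')$. If equality holds, then $|U_i|=|U_{i-1}|+1$ for $1\le i\le L$.*

*Proof.* Write $r=r(N')$, and put $U_{L+1}=S_h$. The curves of the $\partial U_i$ form a multicurve, which cuts $S_h$ into pieces. The *level* of a piece is the least $i$ for which $U_i$ contains it. All $L+2$ levels occur, and in the dual graph adjacent pieces have different levels.

If the level has a local extremum at a piece, then the closure of that piece is a component of some $U_i$ or $U_i^c$. So the piece contains an $N'$-domain. If moreover it is not a cut vertex, then its closure is a nonseparating region, and it has size at least $r$ by Lemma 5.2(1).

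There are at least two local extrema that are not cut vertices. If the graph has no cut vertex, take a global minimum and a global maximum. Otherwise, take two end blocks of the graph. On each, the maximum or the minimum of the level differs from the level of its unique cut vertex, and a vertex attaining it is as required.

Every other piece has size at least 1. Adding up sizes gives $2h-2\ge2r+L$.

Suppose equality holds. Then there is one piece at each level, two pieces have size $r$, and the rest have size 1. If $r=1$ we are done. If $r\ge2$, a piece of size 1 contains no $N'$-domain, since it would then be an active one-holed torus. So the two large pieces are those of levels $0$ and $L+1$. ∎

Define the *width* of a normal subgroup $N$ of $\mathrm{Mod}(S_g)$ to be $w(N)=g-1-r(N)$. It is positive exactly when $N$ is narrow.

**Proposition 5.5.** *Let $N$ be narrow, and let $\varphi:N\to{}^*N'$ be an injective homomorphism. Then $w(N')\ge w(N)$. If $w(N')=w(N)$ and $h\le g$, then $h=g$ and $\varphi$ is conjugation by an element of ${}^*\mathrm{Mod}^\pm(S_g)$.*

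*Proof.* For visible $R$, let $\Psi(R)$ be the union of $\Phi(R)$ with those complementary components that contain no $N'$-domain. The map $\Psi$ is equivariant and preserves inclusions.

Each of $\Phi(R)$ and $\Phi(R^c)$ is the closure of a union of $N'$-domains. It follows that the interior of $\Psi(R)$ misses $\Phi(R^c)$, and that $\Psi(R)$ is balanced. By Lemma 5.3, we have $\Psi(R)\subset\Psi(Q)$ if and only if $R\subset Q$.

Write $w=w(N)$. Let $M_0$ be a nonseparating active region of size $r(N)$, with genus $p$ and $n$ boundary components. Then $M_0^c$ has genus $p+w$. Let $\mathcal B$ be the band whose lower regions are the translates of $M_0$.

By adding handles, one arc at a time, we can extend any pair $R\subset R'$ in $\mathcal B$ with $|R'|=|R|+1$ to a chain of nonseparating regions
$$R_0\subset R_1\subset\dots\subset R_{2w}$$
in which sizes increase by one and both $R_0$ and $R_{2w}^c$ are lower. All the $R_i$ are visible. Applying Lemma 5.4 to the $\Psi(R_i)$ gives $2w\le2w(N')$.

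If $w(N')=w$, the second part of Lemma 5.4 shows that $\Psi$ is tight on $\mathcal B$. If also $h\le g$, Theorem 1.5 gives $h=g$ and an $f$ with $\Psi(M)=f(M)$ for all lower $M$. For $x\in N$ we then have
$$\varphi(x)f(M)=\Psi(xM)=f(xM)$$
for all lower $M$. By Fact 2.5, $\varphi(x)=fxf^{-1}$. ∎

When the target is not normal we have no bound like Lemma 5.4. Instead we find a place where $\Phi$ is tight by a pigeonhole argument.

**Proposition 5.6.** *Let $N$, $k$, $g$, and $h$ be as in Theorem 1.3, and let $\varphi:N\to{}^*\mathrm{Mod}(S_h)$ be an injective homomorphism. Then $h=g$ and $\varphi$ is conjugation by an element of ${}^*\mathrm{Mod}^\pm(S_g)$.*

*Proof.* For $k\le j\le g-k$, let $\mu(j)$ be the minimum of $|\Phi(R)|$ over regions $R$ of genus $j$ with one boundary component. We have $\mu(k)\ge1$. Adding a handle takes two steps of size one, so Lemma 5.3 gives $\mu(j+1)\ge\mu(j)+2$.

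We claim that for $k\le p\le g-k-2$,
$$\mu(p+2)\ge\min\{\mu(p)+5,\;2p+3\}.\tag{5.1}$$
Suppose $\mu(p+2)=\mu(p)+4$, and let $\Sigma$ be a region attaining $\mu(p+2)$. Along any four-step chain from a lower region to $\Sigma$, the size of the $\Phi$-image must increase by exactly one at each step. So $\Phi$ is tight on $\mathcal B(\Sigma)$, where $n=1$.

The surface $\Sigma$ contains $3p+3$ pairwise independent curves. To find them, take a pants decomposition of $S_{p+2}$ whose dual graph is $K_4$ or a prism, and remove a disk. By Proposition 3.3 and Lemma 3.4, the interior of $\Phi(\Sigma)$ contains $3p+3$ distinct disjoint curves. Since $\Phi(\Sigma)$ has nonempty boundary, the number of such curves is less than $\frac32|\Phi(\Sigma)|$. Thus $|\Phi(\Sigma)|\ge2p+3$, which proves (5.1).

By induction, $\mu(k+2i)\ge\min\{1+5i,\;2(k+2i)-1\}$ for $0\le i\le2k-2$. At $i=2k-2$ the two terms agree. Setting $p=5k-4$, we conclude that $\mu(j)\ge2j-1$ for $p\le j\le g-k$.

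Now $g\ge2p+1$. If $R$ has one boundary component and genus $p$ or $p+1$, then the last estimate applies to both $R$ and $R^c$. So
$$2g-2=|R|+|R^c|\le|\Phi(R)|+|\Phi(R^c)|\le2h-2\le2g-2.$$
Hence $|\Phi(R)|=|R|$ for all such $R$, and $\Phi$ is tight on the corresponding band in $S_g$. We conclude as in Proposition 5.5. ∎

### 5.4. Proofs of the theorems

*Proof of Theorem 1.1.* Each of $N$ and $N'$ embeds in the ultrapower of the other. By Proposition 5.5, $w(N')\ge w(N)>0$. So $N'$ is also narrow, and by symmetry $w(N)=w(N')$. Applying the proposition to the group of larger genus gives $h=g$. It then shows that both embeddings are conjugations.

The conjugating element either preserves orientation in almost every coordinate or reverses it in almost every coordinate. So after possibly replacing $N'$ by its mirror image, we have $N\subset N'$. Likewise $N'\subset N$ or $N'\subset\overline N$. In the last case $N\subset\overline N$, which forces $N=\overline N$. In all cases $N'=N$. ∎

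**Defining the orbits.** A *partial embedding* of a finite set $E\subset N$ in a group is an injection that respects all relations $ab=c$ with $a,b,c\in E$.

Let $P$ denote $N$ in the setting of Theorem 1.2, and $\mathrm{Mod}(S_g)$ in the setting of Theorem 1.3. For each finite $E\subset N$ there is a finite $E^+\supset E$ such that every partial embedding $E^+\to P$ agrees on $E$ with conjugation by an element of $\mathrm{Mod}^\pm(S_g)$. Otherwise, counterexamples on an exhaustion of $N$ would define an embedding $N\to{}^*P$ contradicting Proposition 5.5 or 5.6.

Let $\theta_E(\bar x)$ be the existential formula stating that $E\mapsto\bar x$ extends to a partial embedding of $E^+$.

Fix a finite set $E_0\subset N$ with trivial centralizer in $\mathrm{Mod}^\pm(S_g)$. One exists by Lemma 5.2(2) and Fact 2.5. If $N\ne\overline N$, we also put an element of $N\setminus\overline N$ in $E_0$. Then every $f\in\mathrm{Mod}^\pm(S_g)$ with $fE_0f^{-1}\subset N$ normalizes $N$. It follows that
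$$\text{for }E\supset E_0,\text{ the formula }\theta_E\text{ defines in }N\text{ the }\mathrm{Aut}(N)\text{-orbit of }E.\tag{5.2}$$

*Proof of Theorem 1.2.* Given a tuple, choose $E$ containing it and $E_0$, and existentially quantify the other variables of $\theta_E$. By (5.2), the resulting formula defines the orbit of the tuple. This gives homogeneity. It also shows that every type realized in $N$ is isolated, and a countable structure with this property is prime [Ho, §7.2]. ∎

*Proof of Theorem 1.3.* Since $N$ embeds in ${}^*H$, Proposition 5.6 gives $h=g$.

We first show that $H$ contains a conjugate of $N$. If $N$ is finitely generated, this follows by applying Proposition 5.6 to a generating set. In general, (5.2) shows that $N$ satisfies the ∀∃-sentences
$$\exists\bar x\;\theta_{E_0}(\bar x)\qquad\text{and}\qquad\forall\bar x\,\big(\theta_{E_0}(\bar x)\to\exists\bar z\;\theta_E(\bar x,\bar z)\big)\quad(E\supset E_0).$$
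So $H$ satisfies them too. A witness in $H$ for the first sentence has the form $fE_0f^{-1}$, and $f$ is unique. The other sentences then give $fEf^{-1}\subset H$ for every $E$. Thus $fNf^{-1}\subset H$.

After conjugating $H$, we may assume that $N\le H$. By universal equivalence there is an embedding $\psi:H\to{}^*N$. By Proposition 5.6, its restriction to $N$ is conjugation by some $f$. By the choice of $E_0$, this $f$ normalizes ${}^*N$.

Let $x\in H$. Since $x$ normalizes $N$, the element $x^{-1}f^{-1}\psi(x)f$ centralizes $E_0$, and so it is trivial. Hence $x=f^{-1}\psi(x)f$ lies in ${}^*N$, which means that $x\in N$. Therefore $H=N$. ∎

*Proof of Corollary 1.4.* Intersect the three free factors with the level 3 subgroup. Lemma 5.1 provides three pairwise disjoint $N$-domains $X_1,X_2,X_3$. At most one of their closures separates the other two domains, so we may assume that neither $\overline X_1$ nor $\overline X_2$ does.

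For $i=1,2$, let $R_i$ be the complement of the component of $S_g\setminus\overline X_i$ that contains the other two domains. Each $R_i$ is a nonseparating region, and it is active by Lemma 5.2(1). The interiors of $R_1$ and $R_2$ are disjoint from each other and from $X_3$. So $|R_1|+|R_2|<2g-2$, and $N$ is narrow. ∎
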